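\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{On the contact class and genus one open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Honda, Kazez and Mati\'c that
an open book whose page is a once-punctured torus supports a tight
contact structure exactly when its monodromy is right-veering. The only
computation in a Heegaard diagram is a count of four intersection
points. We also prove directly that their distinguished generator
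represents the Ozsv\'ath-Szab\'o contact class, for every open book and
every basis of arcs.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS4} used the knot Floer homology of the
binding of an open book to attach a class $c(\xi)\in\HF(-M)$ to a
closed contact 3-manifold $(M,\xi)$. If this class is nonzero, then
$\xi$ is tight. In the other direction, Honda, Kazez and Mati\'c
\cite{HKM1} showed that every open book for a tight contact structure
has right-veering monodromy. A right-veering open book may well be
overtwisted, but in \cite{HKM3} they showed that this cannot happen when
the page is a once-punctured torus. Our aim is to give a simple proof of
their theorem.

\begin{thm}\label{torus}
Let $\xi$ be supported by an open book $(S,h)$ whose page is a
once-punctured torus. The following are equivalent:
\textup{(1)} $\xi$ is tight; \textup{(2)} $h$ is right-veering;
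\textup{(3)} $c(\xi)\neq0$.
\end{thm}

The issue is the implication (2)$\Rightarrow$(3). The proof in
\cite{HKM3} divides into cases by Nielsen-Thurston type and fractional
Dehn twist coefficient. It uses taut foliations \cite{HKM2} for some
cases, and for others it analyzes holomorphic disks by means of a new
description of $c(\xi)$. Baldwin \cite{Ba1} independently treated all
but a family of reducible monodromies, using surgery exact triangles and
several families of $L$-spaces. The theorem can also be deduced from the
work of Baldwin, Ni and Sivek \cite{BNS}, which relies on the
isomorphism between Heegaard Floer groups of mapping tori and symplectic
Floer homology.

We need none of these tools. The problem reduces to one family of
monodromies $h=\Delta\tau^m$, where $\Delta$ is a square root of the
boundary twist and $\tau$ is a Dehn twist. Here $|H_1(M)|=4$, and we
find a diagram for the binding with exactly four generators in Alexander
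grading zero. The open book $(S,h^{-1})$ is overtwisted, which uses up
one of the four. If $c(\xi)$ vanished, a second would be used up, and
$\HF(-M)$ would have rank less than $|H_1(M)|$.

The reduction comes from Murasugi's classification of 3-braids
\cite{Mu}. It is the one used by Plamenevskaya \cite{Pl} for transverse
3-braids; see also \cite{Ba1}. The comparison of $h$ with $h^{-1}$ in
the knot Floer spectral sequence is due to Baldwin
\cite[Section~3.1]{Ba2}, who assumes that $M$ is an $L$-space, and it
reappears in \cite{BVV}. What is new, as far as we know, is the
four-point count and its use to finish the proof.

The description of $c(\xi)$ just mentioned is the other principal result
of \cite{HKM3}, and we give it a short proof as well
(Theorem~\ref{generator}). The original argument computes the case of a
boundary twist, and reaches all other bases and monodromies through arc
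slides and holomorphic triangle maps. Baldwin and Vela-Vick \cite{BVV},
again using arc slides, showed that the distinguished cycle generates
the lowest knot Floer group. For knots in $S^3$ and a standard basis,
Wang \cite[Proposition~4.3]{Wa} recently obtained a more general
statement by cancelling generators along rectangles. We use the diagram
of \cite{BVV} and observe that, after some further finger moves, no
nonzero nonnegative domain in the lowest filtration level begins or ends
at the distinguished cycle. This handles all bases and monodromies at
once.

Section~\ref{review} collects the results we quote and sets up the
diagrams. Theorem~\ref{generator} is proved in Section~\ref{alternate}
and Theorem~\ref{torus} in Section~\ref{genusone}. These two sections
are independent of each other, and no result of \cite{HKM3} is assumed.

\section{Open books and the knot filtration}\label{review}

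An open book $(S,h)$ determines the manifold $M=(S\times[0,1])/\sim$,
where $(p,1)\sim(h(p),0)$ and each interval $\{p\}\times[0,1]$ with
$p\in\partial S$ is collapsed. It supports a contact structure
$\xi_{(S,h)}$ on $M$. Let $\phi_\delta$ denote the positive Dehn twist
about a curve $\delta$. The monodromy is \emph{right-veering} if it
sends no properly embedded arc strictly to the left of itself at its
initial point.

In this section $S$ has genus $g$ and connected boundary. The binding
$K$ induces a filtration $\F_k$ of $\CF(-M)$, and hence a spectral
sequence from $\bigoplus_k\HFK(-M,K,k)$ to $\HF(-M)$. These groups
vanish for $|k|>g$ and are isomorphic to $\Z$ for $k=\pm g$. By
definition, $c(S,h)$ is the image in $\HF(-M)$ of a generator of
$H_*(\F_{-g})\cong\Z$. Up to sign it depends only on $\xi=\xi_{(S,h)}$,
and it is then written $c(\xi)$ \cite{OS3,OS4}. We orient $K$ as in
\cite{HKM3,BVV}; the other orientation corresponds to the other
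coorientation of $\xi$. We use the following facts, with coefficients in
$\Z$ or $\Z/2$.

\begin{enumerate}
\item[(F1)] If $\xi$ is overtwisted, then $c(\xi)=0$. If $h$ is a
product of positive twists about nonseparating curves, then $\xi$ is
Stein fillable and $c(\xi)\ne0$ \cite[Theorems 1.4 and 1.5]{OS4}.
\item[(F2)] For nonseparating $\delta$, the map induced by the 2-handle
cobordism along $\delta$ sends $c(S,\phi_\delta h)$ to $\pm c(S,h)$
\cite[Theorem~4.2]{OS4}. In particular, $c(S,h)\neq0$ implies
$c(S,\phi_\delta h)\ne0$.
\item[(F3)] If $h$ is not right-veering, then $\xi$ is overtwisted
\cite[Theorem~1.1]{HKM1}.
\item[(F4)] Reversing the orientation of $M$ dualizes the complex and
reverses its filtration \cite[Section~3]{OS3}.
\item[(F5)] If $H_1(M)$ is finite, then $\HF(-M)$ has Euler
characteristic $\pm|H_1(M)|$ \cite[Proposition~5.1]{OS2}.
\end{enumerate}

A \emph{basis} is a collection of disjoint, properly embedded arcs which
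cut $S$ into a disk. Write $S_t=S\times\{t\}$ and
$\Sigma=S_{1/2}\cup-S_0$. Two bases $\{a_i\}$ and $\{b_i\}$ determine
curves
\[
\alpha_i=(a_i\times\{\tfrac12\})\cup(a_i\times\{0\}),\qquad
\beta_i=(b_i\times\{\tfrac12\})\cup(h(b_i)\times\{0\}),
\]
and $(\Sigma,\beta,\alpha)$ is a Heegaard diagram for $-M$. This much
does not require $\partial S$ to be connected.

Call the two bases \emph{separated} by $z,w\in\partial S$ if, going once
around $\partial S$ in the positive direction, we meet first $z$, then
all endpoints of the $a_i$, then $w$, and then all endpoints of the
$b_i$. In that case $(\Sigma,\beta,\alpha,z,w)$ is a doubly pointed
diagram for $K$. The differential of $\CF(-M)$ counts disks with
$n_z=0$, and $w$ supplies the filtration. For a generator $\y$, let
$\ell(\y)$ be the number of its coordinates on $S_0$. The first part of
the next lemma is essentially \cite[Lemma~2.1]{BVV}.

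\begin{lemma}\label{grading}
In a weakly admissible diagram given by separated bases, the Alexander
grading of $\y$ is $\ell(\y)-g$. Moreover, $\HFK(-M,K,g)$ and
$\HFK(-M,K,-g)$ lie in the same $\Z/2$ Maslov grading.
\end{lemma}

\begin{proof}
If $P$ is a relative periodic domain representing the Seifert surface,
then the Alexander grading of $\y$ is $n_{\y}(P)$ plus a constant
\cite[Lemma~2.3]{HP}. The half $S_0$ of $\Sigma$ is such a domain, so
the grading is $\ell$ plus a constant.

Up to a common sign, the signed counts of the generators with $\ell=0$
and with $\ell=2g$ are $\det(a_i\cdot b_j)$ and
$\det(-a_i\cdot h(b_j))$. Close up the $a_i$ and the $b_j$ along their
respective intervals of $\partial S-\{z,w\}$. This gives two bases of
$H_1(S)$ and does not change the intersection numbers. The intersection
form is unimodular, $\det h_*=1$, and the matrices have even size. Hence
the two counts are both $1$ or both $-1$. Both levels therefore carry
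homology, which forces the constant to be $-g$, and the two rank one
groups have the same parity.
\end{proof}

\section{The distinguished generator}\label{alternate}

\subsection{Definition and statement}

Now $\partial S$ may be disconnected, and coefficients are in $\Z$. We
recall the construction of \cite{HKM3}. Given a basis
$\{a_1,\dots,a_r\}$, let $b_i$ be a small pushoff of $a_i$ whose
endpoints have moved in the positive direction along $\partial S$, and
which meets $a_i$ in one point $x_i$. We regard $x_i$ as a point of
$S_{1/2}$. Two opposite quadrants at $x_i$ lie in thin strips between
$a_i$ and $b_i$. Choose $z\in\partial S$ outside all the strips. The
other two quadrants, which we call \emph{wide}, can be joined to $z$ by
paths in $S_{1/2}$ that miss the curves. Put $\x=(x_1,\dots,x_r)$.

Let $D$ be a domain from $\y$ to $\y'$ in $(\Sigma,\beta,\alpha)$ with
$n_z(D)=0$. It vanishes on the wide quadrants. If $m_i,m_i'$ are its
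multiplicities on the thin quadrants at $x_i$, the corner condition at
$x_i$ is therefore
\begin{equation}\label{corner}
m_i+m_i'=[x_i\in\y']-[x_i\in\y],
\end{equation}
where a bracket is $1$ if its content holds and $0$ otherwise.

Suppose that $\y=\x$ and all $m_i,m_i'\geq0$. Then \eqref{corner} gives
$\y'=\x$ and $m_i=m_i'=0$. So $D$ is a periodic domain that vanishes near
a point of each curve, and thus $D=0$. As observed in \cite{HKM3}, this
shows that the diagram is weakly admissible and that $\x$ is a cycle.

\begin{thm}\label{generator}
For every open book $(S,h)$ and every basis,
$[\x]=\pm c(\xi_{(S,h)})$ in $\HF(-M)$.
\end{thm}

We check in Section~\ref{isotopy} that certain isotopies preserve
$[\x]$. Section~\ref{connected} proves the theorem when $\partial S$ is
connected, and Section~\ref{disconnected} deduces the general case.

\subsection{Isotopy}\label{isotopy}

\begin{lemma}\label{iso}
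Suppose an isotopy of the $\beta$-curves is supported away from the
$x_i$ and from paths, disjoint from the curves, that join $z$ to the
wide quadrants. Then the induced isomorphism sends $[\x]$ to $\pm[\x]$.
\end{lemma}

\begin{proof}
The intermediate diagrams are weakly admissible by the argument above.
The isomorphism is induced by a composition of continuation maps
\cite[Sections 6 and 7]{OS1}. Each such map $\Phi$ comes with maps
$\Psi$ and $H$ satisfying $\Psi\Phi-1=\partial H+H\partial$, and all
three count holomorphic strips with $n_z=0$. The curves do not move near
the $x_i$ or across the paths, so these strips satisfy \eqref{corner}
with $m_i,m_i'\ge0$. Hence each of $\Phi,\Psi,H$ sends $\x$ to a
multiple of $\x$. Since $\partial\x=0$, we get $\Psi\Phi(\x)=\x$, and so
$\Phi(\x)=\pm\x$.
\end{proof}

\subsection{Connected binding}\label{connected}

Assume $\partial S$ is connected, so that $r=2g$. Number the endpoints
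of the $a_i$ from $1$ to $4g$, in the positive direction starting from
$z$. The point $x_i$ cuts each of $a_i$ and $b_i$ into two halves. Let
$a^j$ be the half leading to the $j$th endpoint, and let $b^j$ be its
pushoff. We make two isotopies, both allowed by Lemma~\ref{iso}.

First, as in \cite{BVV}, drag the endpoints of the $b^j$ forward along
$\partial S$, inside a collar, until they all lie between the last
endpoint of the $a_i$ and $z$. The bases are now separated by $z$ and a
point $w$. Apart from the $x_i$, the crossings on $S_{1/2}$ consist of
one point of $a^k\cap b^j$ for each pair $j<k$. See
Figure~\ref{staircase}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\draw[->] (0,0)--(7.3,0) node[right]{$\partial S$};
\foreach \j in {1,2,3,4}{
 \draw[red,thick] (\j,2.2)--(\j,0) node[below]{$a^{\j}$};
 \draw[blue,thick,rounded corners]
   ({\j+0.3},2.2) node[above]{$b^{\j}$}--({\j+0.3},{0.4*\j})
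   --({4.8+0.4*\j},{0.4*\j})--({4.8+0.4*\j},0);}
\fill (0.3,0) circle (2pt) node[below]{$z$};
\fill (4.65,0) circle (2pt) node[below]{$w$};
\end{tikzpicture}
\caption{A collar in $S_{1/2}$ after the first isotopy, for $g=1$.}
\label{staircase}
\end{figure}

The second isotopy is a familiar device for achieving admissibility. The
$a_i$ cut $S_0$ into a disk with $z$ on its boundary. We can therefore
choose an embedded tree $T\subset S_0$, rooted at $z$, with two legs for
each $i$ that end at distinct points of $a_i$ and arrive from opposite
sides. Except at its root and leaves, $T$ misses $\partial S$ and the
$a_i$. Push the arcs $h(b_j)$ off $T$ by finger moves that run along
$T$ away from $z$. This changes $h$ by an isotopy relative to the
boundary.

\begin{prop}\label{summand}
In the resulting diagram, $\x$ does not occur in $\partial\y$ for any
generator $\y$ with $\ell(\y)=0$.
\end{prop}

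\begin{proof}
Let $D\ge0$ be a domain from $\y$ to $\x$ with $n_z(D)=0$. Since
$\partial\x=0$, it is enough to show that $\y=\x$.

Neither generator has a coordinate on $S_0$, so $\partial D$ has a
constant coefficient $n_i$ along $a_i\subset S_0$. Now $D$ vanishes
along $T$. Just beyond the tips of the two legs ending on $a_i$, its
multiplicities are therefore $n_i$ and $-n_i$. Hence $n_i=0$. It follows
that $D$ is constant on $S_0-\bigcup h(b_j)$, which is connected and
contains $z$. So $D$ vanishes on $S_0$.

Consequently the $\alpha_i$-part of $\partial D$ is the subarc of
$a_i\subset S_{1/2}$ between $x_i$ and the coordinate of $\y$ on $a_i$.
The same holds for $\beta_i$ and $b_i$. Consider the thin quadrant
between $a^j$ and $b^j$. Both neighboring quadrants have multiplicity
zero, so the following conditions on $j$ are equivalent:
\begin{itemize}
\item $D$ is nonzero on this thin quadrant;
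\item the interior of $a^j$ contains a coordinate of $\y$;
\item the interior of $b^j$ contains a coordinate of $\y$.
\end{itemize}
If $\y\ne\x$, there is a least index $k$ satisfying them. The coordinate
of $\y$ in the interior of $a^k$ lies in the interior of some $b^j$ with
$j<k$. Then $j$ satisfies them too, a contradiction.
\end{proof}

By Lemma~\ref{grading}, the generators with $\ell=0$ span $\F_{-g}$, and
$\x$ is one of them. By Proposition~\ref{summand}, the cycle $\x$ spans
a direct summand of this chain complex. Since $H_*(\F_{-g})\cong\Z$, the
class of $\x$ generates it. Thus $[\x]=\pm c(S,h)$ by the definition of
the contact class.

\subsection{Disconnected binding}\label{disconnected}

This step follows the argument in \cite{HKM3}. Suppose $\partial S$ has
$n$ components. Attach $n-1$ one-handles, away from the strips and from
$z$, to obtain a surface $S'$ with connected boundary. Extend $h$ by the
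identity to $h'$, and add the cocores to the basis. Let $M'$ and $\x'$
be the resulting manifold and generator. We already know that
$[\x']=\pm c(S',h')$.

The new diagram is the old one with $n-1$ tubes attached in the region
of $z$. Each tube carries two curves meeting in two points, and $\x'$
uses the point of lower grading, at which the two bigons end. Let $U$ be
the cobordism from $-M'$ to $-M$ obtained by attaching 3-handles to the
spheres swept out by the cocores. The definition of the 3-handle map
\cite[Section~4.3]{OS5} gives $F_U[\x']=\pm[\x]$.

Choose curves $\delta_1,\dots,\delta_{n-1}$ on $S'$ so that $\delta_k$
runs once over the $k$th handle and misses the other handles. Then
$(S',\phi_{\delta_1}\cdots\phi_{\delta_{n-1}}h')$ is an iterated
positive stabilization of $(S,h)$, and so supports $\xi=\xi_{(S,h)}$. By
(F2), there is a 2-handle cobordism $W$ from $-M$ to $-M'$ with
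$F_W(c(\xi))=\pm c(S',h')$. Its belt circles are the $\delta_k$, and
$\delta_k$ meets the $k$th sphere once and misses the others. The
handles of $W$ and $U$ therefore cancel, and the composition law
\cite{OS5} gives
\[
c(\xi)=\pm F_UF_W(c(\xi))=\pm F_U[\x']=\pm[\x].
\]
This completes the proof of Theorem~\ref{generator}. \qed

\section{Right-veering and a count of generators}\label{genusone}

Let $S$ be a once-punctured torus. We use $\Z/2$ coefficients, since
nonvanishing modulo $2$ implies nonvanishing over $\Z$.

We recall the structure of the mapping class group \cite{FM}. It is
generated by the positive twists $\sigma,\tau$ about any two curves
meeting once, and $\sigma\tau\sigma=\tau\sigma\tau$. Put
$u=\sigma\tau\sigma$ and $v=\sigma\tau$. The element $\Delta=u^2=v^3$ is
central and acts on $H_1(S)$ by $-1$. Its square is the boundary twist,
which generates the kernel of the action on $H_1(S)$. The quotient by
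$\Delta$ is $PSL(2,\Z)=\Z/2*\Z/3$, with factors generated by $u$ and
$v$.

\begin{lemma}\label{left}
A word in $\sigma^{\pm1}$ and $\tau^{-1}$ in which $\tau^{-1}$ occurs is
not right-veering. The same is true with $\sigma$ and $\tau$
interchanged.
\end{lemma}

\begin{proof}
Mapping classes preserve the left-to-right order on arcs with a given
initial point, and a negative twist moves every arc weakly to the left
\cite[Section~2]{HKM1}. Take an arc $e$ that misses the curve of
$\sigma$ and crosses the curve of $\tau$ once. Then $\sigma$ fixes $e$,
so the set $L$ of arcs strictly to the left of $e$ is mapped into itself
by $\sigma^{\pm1}$ and by $\tau^{-1}$. Since $\tau^{-1}(e)\in L$, the
word sends $e$ into $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
By (F1) and (F3) we have (3)$\Rightarrow$(1)$\Rightarrow$(2). Assume
that $h$ is right-veering. We are free to replace $h$ by a conjugate.

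In $\Z/2*\Z/3$, every element is conjugate to $u$, $v$, $v^2$, or a
possibly empty product of the elements $v^{-1}u=\sigma$ and
$vu^{-1}=\tau^{-1}$. So we may assume that $h=\Delta^np$, where either
$p\in\{u,v,v^2\}$ or $p$ is a word in $\sigma$ and $\tau^{-1}$. If
$n<0$, then $h$ is a word as in Lemma~\ref{left}; in the first case this
is because $\Delta^{-1}p\in\{u^{-1},v^{-2},v^{-1}\}$. Hence $n\geq0$.

If $p\in\{u,v,v^2\}$, then $h$ is a product of positive twists, and (F1)
applies. Suppose $p$ is a word in $\sigma$ and $\tau^{-1}$. If $n=0$,
then $\tau^{-1}$ does not occur, by Lemma~\ref{left}, and again (F1)
applies. If $n\ge1$, move the letters $\tau^{-1}$ to the right to write
$p=q\tau^m$, where $q$ is a product of conjugates of $\sigma$. Then
\[
h=(\Delta^{n-1}q)\,(\Delta\tau^m),
\]
and the first factor is a product of positive twists about nonseparating
curves. So $c(S,h)\ne0$ by (F2) and Theorem~\ref{family} below.
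\end{proof}

\begin{thm}\label{family}
If $h=\Delta\tau^m$ with $m\in\Z$, then $c(S,h)\ne0$.
\end{thm}

\begin{proof}
The map $h_*$ has trace $-2$, so $|H_1(M)|=|\det(1-h_*)|=4$. Hence every
diagram for $-M$ is weakly admissible, and (F5) gives
\begin{equation}\label{lower}
\dim\HF(-M)\ge4.
\end{equation}
Write $E_k=\HFK(-M,K,k)$. We need the following bound.

\begin{lemma}\label{four}
$\dim E_0\le4$.
\end{lemma}

\begin{proof}
Give $\R^2/\Z^2$ the coordinates $(s,t)$ and the involution
$\iota(s,t)=(\frac12-s,\frac12-t)$. Realize $S$ as the complement of a
thin $\iota$-invariant disk around the segment from $(0,0)$ to
$(\frac12,\frac12)$. In $S$, take the arcs
\[
a_1=\{t=0\},\quad a_2=\{s=0\},\quad
b_1=\{t=\tfrac12\},\quad b_2=\{s=\tfrac12\},
\]
so that $b_i=\iota(a_i)$, and let $\tau$ be the twist about
$\gamma=\{t=\frac34\}$. See Figure~\ref{model}. The two bases are
separated by the two points of $\partial S$ on the line $s+t=\frac12$,
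which $\iota$ interchanges.

\begin{figure}[ht]
\begin{tikzpicture}[scale=4.6]
\draw[gray] (-0.15,-0.15) rectangle (0.85,0.85);
\draw[red,thick] (-0.15,0)--(0.85,0) node[right]{$a_1$};
\draw[red,thick] (0,-0.15)--(0,0.85) node[above]{$a_2$};
\draw[blue,thick] (-0.15,0.5)--(0.85,0.5) node[right]{$b_1$};
\draw[blue,thick] (0.5,-0.15)--(0.5,0.85) node[above]{$b_2$};
\draw[dashed] (-0.15,0.75)--(0.85,0.75) node[right]{$\gamma$};
\draw[gray!60,line width=11pt,line cap=round] (0,0)--(0.5,0.5);
\fill (0.28,0.22) circle (0.012) node[below right]{$z$};
\fill (0.22,0.28) circle (0.012) node[above left]{$w$};
\end{tikzpicture}
\caption{The two bases. Opposite sides of the square are identified, and
the shaded disk is removed.}
\label{model}
\end{figure}

The only crossings on $S_{1/2}$ are one point of $a_1\cap b_2$ and one
point of $a_2\cap b_1$. A generator with $\ell=1$ consists of the first
together with a point of $a_2\cap h(b_1)$, or of the second together
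with a point of $a_1\cap h(b_2)$. By Lemma~\ref{grading},
\[
\dim E_0\le|a_2\cap h(b_1)|+|a_1\cap h(b_2)|.
\]

Choose a collar $N$ of $\partial S$ in which the arcs are radial and
$\iota$ is rotation by $\pi$. Let $\rho$ be the positive half twist
supported in $N$, which rotates $\partial S$ by $\pi$. Then $\rho\iota$
fixes $\partial S$ and acts on $H_1(S)$ by $-1$, so it is an odd power of
$\Delta$. Its square is the boundary twist, so it is $\Delta$ itself. We
may thus take $h=\tau^m\rho\iota$, which gives $h(b_i)=\tau^m\rho(a_i)$.
Since $\tau$ can be supported away from $a_1\cup N$,
\[
a_2\cap h(b_1)=a_2\cap\rho(a_1),\qquad
a_1\cap h(b_2)=a_1\cap\rho(a_2).
\]
These intersections lie in $N$, where $\rho$ turns each radial end of
$a_i$ into a spiral through the angle $\pi$. Take one end of $a_1$ and
one end of $a_2$. They are less than $\pi$ apart, so exactly one of the
two spirals crosses the other radial end, and it does so once. There are
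four such pairs of ends, and hence four points in all. They are
transverse, so a small perturbation making the whole diagram transverse
does not change their number.
\end{proof}

Now consider the spectral sequence from $E_{-1}\oplus E_0\oplus E_1$ to
$\HF(-M)$. Its differentials reverse the $\Z/2$ grading. By
Lemma~\ref{grading}, there is no differential from $E_1$ to $E_{-1}$.

The inverse $h^{-1}=\tau^{-m}(\sigma\tau)^{-3}$ is not right-veering, by
Lemma~\ref{left}. So $(S,h^{-1})$, which is an open book on $-M$ with
the same binding, is overtwisted. By (F1), its lowest knot Floer group
does not survive, whichever way the binding is oriented. By (F4), this
says that $E_1$ does not survive in our spectral sequence. Hence
$d_1\colon E_1\to E_0$ is nonzero.

If $c(S,h)=0$, then $E_{-1}$ does not survive either, and
$d_1\colon E_0\to E_{-1}$ is nonzero as well. Since $E_{\pm1}$ are
one-dimensional and $d_1^2=0$, we obtain
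\[
\dim\HF(-M)=\dim E_0-2\le2.
\]
This contradicts \eqref{lower}.
\end{proof}

\end{document}
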